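\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\I}{\mathbf I}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}

\title[Ground states on thin networks]{Ground states on thin networks\\ and reduction to metric graphs}
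\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on a thin network of any dimension, with Neumann walls and possibly fractured junctions, which shrinks to an arbitrary finite metric graph. First, we determine exactly when the graph decides the existence of action or energy ground states on the network. Outside an explicit critical case, the network has a ground state if and only if the graph has one, and ground states converge. In the critical case, the answer depends on the shape of the junctions. Second, we compute the contribution of the junctions to the energy. As an application, we obtain geometric criteria for the existence and the non-existence of small ground states on domains with cylindrical ends.
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation on a metric graph stands for an equation on a network of thin tubes. Much is known about its ground states, see the survey \cite{KaNoPe22}. In particular, Adami, Serra and Tilli \cite{AdSeTi15,AdSeTi16} discovered that their existence depends on the topology of the graph, on the lengths of the edges and on the mass. The purpose of this paper is to determine when such conclusions remain true on the network.

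For linear equations with Neumann conditions, the passage from the network to the graph is classical \cite{ExPo05,Gr08,KuZe01,Po12,RuSc01}. In the nonlinear case, Kosugi \cite{Ko00,Ko02} treated bounded networks under assumptions which rule out focusing powers, and numerical evidence for the cubic equation was given in \cite{UeGr14}. For ground states, dimensional reduction has been proved on product spaces. Terracini, Tzvetkov and Visciglia \cite{TeTzVi14} considered the product of $\R^n$ with a compact manifold, and Soave, Verzini and Villata \cite{SoVeVi26} its product with a compact graph. Le Coz and Shakarov \cite{LeSh24} raised the problem of connecting ground states on graphs and on networks, and solved it for a straight strip with an attractive fracture. They later treated the product of a graph with an interval \cite{LeSh25}.

The closest work involving a true junction is due to Shakarov \cite{Sh26}. On a planar cross, he minimizes the action in a cone of symmetric monotone functions, and proves convergence to the symmetric state of the star graph. He points out that on a general unbounded network one has to face minimizing sequences which run away along a tube. Here we treat all finite graphs, in all dimensions, with no symmetry assumption.

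Let $\G$ be a connected metric graph with finitely many edges. An edge $e$ has a length $\ell_e\in(0,\infty]$ and a weight $a_e>0$. Edges of infinite length are half-lines $[0,\infty)$. A vertex $v$ carries a coupling $\gamma_v\in\R$. Integrals over $\G$ are taken with respect to $a_e\,dx$. For $u\in H^1(\G)$, which includes continuity at the vertices, we set
\[
Q(u)=\int_\G|u'|^2+\sum_v\gamma_v|u(v)|^2,\qquad M(u)=\int_\G|u|^2,\qquad N(u)=\int_\G|u|^{p+1}.
\]
The stationary equation on $\G$ is
\begin{gather}
-u''+\omega u=|u|^{p-1}u\quad\text{on each edge},\label{eqODE}\\
\sum_{e\sim v}a_e\,\partial_eu(v)=\gamma_vu(v)\quad\text{at each vertex}.\label{eqVertex}
\end{gather}
Here $\partial_e$ is the derivative pointing into $e$, and the two ends of a loop are counted separately.

Let $d\geq2$. A \emph{thickening} of $\G$ consists of the following data.
\begin{itemize}
\item For each edge, a bounded connected Lipschitz domain $\Sigma_e\subset\R^{d-1}$ of measure $a_e$, and a number $b_e\in\R$, with $b_e=0$ for half-lines.
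\item For each vertex, a bounded connected Lipschitz domain $J_v\subset\R^d$, the \emph{junction}. Its boundary contains disjoint isometric copies $\Sigma_{e,v}$ of the sections $\Sigma_e$, $e\sim v$.
\item For each vertex, a signed measure $\sigma_v$ of total mass $\gamma_v$, the \emph{fracture}. It is the sum of a bounded density on $J_v$ and of a bounded surface density on the boundary of a Lipschitz subdomain of $J_v$.
\end{itemize}
The network $\Omega_\eps$ is obtained by gluing the tubes $(0,\ell_e-\eps b_e)\times\eps\Sigma_e$ to the sets $\eps J_v$ along the faces $\eps\Sigma_{e,v}$. Tubular neighborhoods of graphs drawn in $\R^d$ with straight edges are of this form, and so are the strip of \cite{LeSh24} and the cross of \cite{Sh26}.

The space $H^1(\Omega_\eps)$ consists of the piecewise $H^1$ functions whose traces agree on the faces. \emph{All integrals and norms on $\Omega_\eps$ refer to $\eps^{1-d}$ times the Lebesgue measure.} Writing $U_v(z)=U(\eps z)$ for $z\in J_v$, we set
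\[
Q_\eps(U)=\int_{\Omega_\eps}|\nabla U|^2+\sum_v\int|U_v|^2d\sigma_v,\qquad M_\eps(U)=\int_{\Omega_\eps}|U|^2,\qquad N_\eps(U)=\int_{\Omega_\eps}|U|^{p+1}.
\]
The energy and the action are
\[
E_\eps=\tfrac12Q_\eps-\tfrac1{p+1}N_\eps,\qquad S_{\omega,\eps}=E_\eps+\tfrac\omega2M_\eps.
\]
We regard $\G$ as the case $\eps=0$, and then drop the index. Throughout, $p>1$ and $(d-2)p<d+2$. We fix one of the following two problems.
\begin{itemize}
\item[(A)] Given $\omega>-\inf_{H^1(\G)\setminus\{0\}}Q/M$, minimize $S_{\omega,\eps}$ among all $U\neq0$ such that $Q_\eps(U)+\omega M_\eps(U)=N_\eps(U)$.
\item[(E)] Given $p<5$ and $m>0$, minimize $E_\eps$ among all $U$ such that $M_\eps(U)=m$ and $\eps\norm{\nabla U}_{L^2}<1$.
\end{itemize}
The competitors are called \emph{admissible} and the minimizers \emph{ground states}. The infimum is denoted by $c_\eps$ on $\Omega_\eps$ and by $c$ on $\G$. The gradient bound in (E) is void on $\G$, and for small $\eps$ it can be removed if $p\leq1+4/d$ (Lemma \ref{lemCoerc}). It allows us to cover also the powers for which the energy is unbounded below, such as the cubic one in dimension three.

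If $\G$ is not compact, let $a_*$ be the least weight of a half-line. Let $c_\infty$ be the infimum of the same problem on the line with weight $a_*$. It is achieved by a soliton $\phi$, whose frequency we denote by $\omega_\infty$. If $\G$ is compact, we set $c_\infty=+\infty$. We always have $c\leq c_\infty$.

Let $\cM$ be the set of positive ground states on $\G$. We call \emph{transparent state} a positive solution $w$ of the linear equation $w''=\omega_\infty w$ on $\G$, continuous and satisfying \eqref{eqVertex}, which is a multiple of $e^{\sqrt{\omega_\infty}x}$ on one half-line of weight $a_*$ and a multiple of $e^{-\sqrt{\omega_\infty}x}$ on every other half-line. It describes the tail of a soliton located at infinity which the graph does not reflect. Let $\cT$ be the set of transparent states. We say that $\G$ is
\begin{itemize}
\item \emph{binding} if $c<c_\infty$, in which case $\cM\neq\emptyset$;
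\item \emph{repelling} if $c=c_\infty$ and $\cM\cup\cT=\emptyset$;
\item \emph{critical} if $c=c_\infty$ and $\cM\cup\cT\neq\emptyset$.
\end{itemize}
For $u\in H^1(\G)$, let $\iota u\in H^1(\Omega_\eps)$ be the extension of $u$ which is constant on each cross-section and on each junction. Set $\cO_\eps=\{e^{i\alpha}\iota w:\alpha\in\R,\ w\in\cM\}$. Our main result is the following.

\begin{theorem}\label{thmMain}
For every thickening of $\G$, we have $c_\eps=c+O(\eps)$. Moreover:
\begin{enumerate}
\item If $\G$ is binding, then for every thickening $\Omega_\eps$ has a ground state for all small $\eps$. Any choice of ground states $U_\eps$ satisfies $\dist_{H^1(\Omega_\eps)}(U_\eps,\cO_\eps)\to0$.
\item If $\G$ is repelling, then for every thickening $\Omega_\eps$ has no ground state when $\eps$ is small.
\item Let $\G$ be critical. After inserting on a half-line two vertices of degree two with zero coupling, which does not change the problem on $\G$, one can find a thickening which has a ground state for all small $\eps$, and another one which has no ground state when $\eps$ is small.
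\end{enumerate}
\end{theorem}

Hence the graph decides the existence of ground states on the network exactly when it is not critical. For problem (E) in the binding case, the set $\cO_\eps$ is also orbitally stable, uniformly in $\eps$ (Corollary \ref{corStab}). The next result shows that criticality is exceptional. We say that $\G$ is a \emph{Kirchhoff graph} if all $a_e=1$ and all $\gamma_v=0$.

\begin{theorem}\label{thmGeneric}
The following statements hold.
\begin{enumerate}
\item Given a vertex $v$ and all the other data, $\G$ is critical for at most one value of $\gamma_v$.
\item A Kirchhoff graph with at least two half-lines and no ground state is repelling.
\item A Kirchhoff graph which is homeomorphic neither to the line nor to the line with one loop attached is non-critical for almost every choice of the lengths of its bounded edges.
\end{enumerate}
\end{theorem}

For instance, suppose that every edge of a Kirchhoff graph lies on a trail joining two distinct points at infinity. By \cite{AdSeTi15}, there is no energy ground state unless the graph is the line or a tower of bubbles. By Theorems \ref{thmMain} and \ref{thmGeneric}, this topological obstruction persists on thin networks, whatever the junctions.

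In the second part of the paper, we compute the effect of the junctions. Let $J_v^\infty$ be $J_v$ with a half-infinite tube glued to each face. For a linear form $\Lambda$ on $H^1(J_v)$ which is continuous and vanishes on constants, set
\[
\norm{\Lambda}=\sup\Big\{\Lambda(\chi):\ \chi\in H^1_{loc}(J_v^\infty;\R),\ \int_{J_v^\infty}|\nabla\chi|^2dz\leq1\Big\}.
\]
Let $G_\omega(s)=\frac\omega2s^2-\frac1{p+1}|s|^{p+1}$. We put $W=G_\omega$ if $w\in\cM$ has frequency $\omega$, and $W(s)=\frac{\omega_\infty}2s^2$ if $w\in\cT$. In both cases, $H_e(w)=W(w)-\frac12w'^2$ is constant on each edge and vanishes on the half-lines. By \eqref{eqVertex}, the form
\[
\Lambda_v^w(\chi)=w(v)\int\chi\,d\sigma_v-\sum_{e\sim v}\partial_ew(v)\int_{\Sigma_{e,v}}\chi
\]
vanishes on constants. We define
\begin{equation}\label{eqJ}
\cJ(w)=\sum_v\Big(|J_v|\,W(w(v))-\frac12\norm{\Lambda_v^w}^2\Big)-\sum_ea_eb_eH_e(w).
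\end{equation}

\begin{theorem}\label{thmFirst}
Fix a thickening of $\G$.
\begin{enumerate}
\item If $\G$ is binding, then $c_\eps=c+\eps\min_\cM\cJ+o(\eps)$, and every limit of non-negative ground states of $\Omega_\eps$ minimizes $\cJ$ over $\cM$.
\item Assume that $c=c_\infty$. If $\cJ(w)<0$ for some $w\in\cM\cup\cT$, then $\Omega_\eps$ has a ground state for all small $\eps$. If $\cJ(w)>0$ for all $w\in\cM\cup\cT$, then $\Omega_\eps$ has no ground state when $\eps$ is small.
\end{enumerate}
\end{theorem}

Our last result concerns domains which are not thin. Let $\Omega$ consist of a junction $J$, with no fracture, and of $n$ half-infinite tubes whose sections have measures $a_1,\dots,a_n$. We say that $\Omega$ \emph{has small ground states} if it has an action ground state for every sufficiently small frequency and, when $p\leq1+4/d$, a global minimizer of the energy for every sufficiently small mass. We say that it \emph{has no small ground state} if these minimizers fail to exist for all sufficiently small frequencies and masses. When $n=2$ and $a_1=a_2$, we dilate $\Omega$ so that $a_1=a_2=1$, we call the two faces $\Sigma_\pm$, and we set $V=|J|$ and
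\begin{gather*}
\Lambda_\xi(\chi)=\int_J\chi-\Big(\frac V2-\xi\Big)\int_{\Sigma_+}\chi-\Big(\frac V2+\xi\Big)\int_{\Sigma_-}\chi,\\
P(\xi)=\frac{V^3}{12}+V\xi^2-\norm{\Lambda_\xi}^2,\qquad\xi\in\R.
\end{gather*}
Then $P$ is a polynomial of degree at most two, which does not depend on $p$.

\begin{theorem}\label{thmEnds}
Let $\Omega$ be as above.
\begin{enumerate}
\item If $n=1$, then $\Omega$ has small ground states.
\item If $n\geq3$, or if $n=2$ and $a_1\neq a_2$, then $\Omega$ has no small ground state.
\item Let $n=2$ and $a_1=a_2=1$. If $P$ takes a negative value, then $\Omega$ has small ground states. If $P$ has degree two and is positive on $\R$, then $\Omega$ has no small ground state.
\end{enumerate}
\end{theorem}

For example, an L-shaped strip has small ground states, while a strip crossing a large square room has none (Remark \ref{remExamples}). The degenerate situations not listed in Theorems \ref{thmFirst} and \ref{thmEnds} are left open, and we do not consider Dirichlet walls.

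The main difficulty is non-existence. A soliton at distance $L$ from the vertices interacts with them with an energy which is exponentially small in $L$, so the estimate $c_\eps=c+O(\eps)$ cannot exclude ground states located far out in a tube. We prove instead a comparison between the network and the graph whose error is $\eps\tau^2$, where $\tau$ is the size of the function near the vertices (Proposition \ref{propKey}). We can then divide a run-away family of ground states by $\tau$, however small it is, and show that the limit is a transparent state.

Several tools come from earlier work. The projection on the graph is of the kind used in the linear theory \cite{ExPo05,KuZe01,RuSc01}, where the domains $J_v^\infty$ also appear \cite{Gr08}. On graphs, the alternative between compactness and run-away and the criterion $c<c_\infty$ go back to \cite{AdCaFiNo14,AdSeTi16}, and counting preimages is an idea of \cite{AdSeTi15}. The first part of Theorem \ref{thmFirst} is a development by $\Gamma$-convergence in the sense of \cite{AnBa93}.

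The paper is organized as follows. Section \ref{secPrel} contains the comparison estimates. Section \ref{secExist} deals with minimizing sequences and the binding case. In Section \ref{secShrink}, we prove Theorem \ref{thmFirst} and complete the proof of Theorem \ref{thmMain}. Theorems \ref{thmGeneric} and \ref{thmEnds} are proved in Sections \ref{secCrit} and \ref{secEnds}.

\section{Preliminaries}\label{secPrel}

The parameter $\eps$ is always small, and constants do not depend on it. We denote by $K\subset\G$ the union of the bounded edges and of the segments $[0,1]$ of the half-lines.

\subsection{The constrained problems}
To treat both problems at once, we set $\I_\eps=(Q_\eps,M_\eps,N_\eps)$ and $F_\eps=\Phi\circ\I_\eps$, where
\begin{align*}
\Phi(Q,M,N)&=\tfrac{p-1}{2(p+1)}(Q+\omega M)^{\frac{p+1}{p-1}}N^{-\frac2{p-1}}&&\text{on }\{Q+\omega M>0,\ N>0\}\text{ for (A)},\\
\Phi(Q,M,N)&=\tfrac m{2M}Q-\tfrac1{p+1}\big(\tfrac mM\big)^{\frac{p+1}2}N&&\text{on }\{M>0\}\text{ for (E)}.
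\end{align*}
Thus $F_\eps(U)$ is the action, or the energy, of the positive multiple of $U$ which satisfies the Nehari constraint, or the mass constraint. The function $\Phi$ is smooth on a convex set, and $\partial_Q\Phi>0$. At the triple of an admissible function,
\begin{equation}\label{eqGradPhi}
\nabla\Phi=\Big(\frac12,\frac\omega2,-\frac1{p+1}\Big),\qquad\text{where }\omega=\frac{N-Q}M.
\end{equation}
We call $\omega$ the frequency of the function. A ground state with frequency $\omega$ is a critical point of $S_{\omega,\eps}$, and its modulus is again a ground state.

On $\G$, a non-negative solution of \eqref{eqODE}--\eqref{eqVertex}, or of the linear equation, is positive or identically zero. Indeed, at a zero all outgoing derivatives vanish, and uniqueness for the Cauchy problem applies. Since a ground state $u$ satisfies $|u'|=\big||u|'\big|$ almost everywhere, the ground states on $\G$ are the functions $e^{i\alpha}w$ with $w\in\cM$.

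We use the following classical facts \cite{Ca03,CaLi82}. Let $\phi_\omega$ be the even positive solution of \eqref{eqODE} in $H^1(\R)$. On the line with weight $a$, every minimizing sequence converges in $H^1$, up to translations and phases, to $\phi_\omega$. For (E), $\omega$ is determined by $a\int_\R\phi_\omega^2dx=m$. The infimum $c_\R(a)$ is strictly increasing in $a$, since
\[
c_\R(a)=a\,c_\R(1)>0\ \text{ for (A)},\qquad c_\R(a)=-C_p\,a\,(m/a)^{\frac{p+3}{5-p}}<0\ \text{ for (E)}.
\]
We have $c_\infty=c_\R(a_*)$ and $\phi=\phi_{\omega_\infty}$. We denote by $\I_\infty$ the triple of $\phi$ on the line with weight $a_*$.

\subsection{The projection on the graph}
We parametrize the axis of the tube of $e$ by $x\in e$. Arc length is then $\theta_ex$, where $\theta_e=1-\eps b_e/\ell_e$, and $\theta_e=1$ on half-lines. On a tube, let $\av U(x)$ be the mean of $U$ over the cross-section, and let $U^\perp=U-\av U$. This decomposition is orthogonal for the mass and for the Dirichlet integral. We set
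\[
D=D(U)=\int_{\text{tubes}}|\nabla U^\perp|^2+\frac1\eps\sum_v\int_{J_v}|\nabla U_v|^2dz\leq\norm{\nabla U}_{L^2}^2.
\]
For each end $(e,v)$, fix a smooth function $\eta_{e,v}$ on $e$ which equals $1$ at this end and vanishes at distance larger than $\min(1,\ell_e/2)$ from it. We define $u=\Pi U\in H^1(\G)$ by
\[
u(v)=\frac1{|J_v|}\int_{J_v}U_v\,dz,\qquad u=\av U-\sum_{v\sim e}\delta_{e,v}\eta_{e,v}\ \text{ on }e,
\]
where $\delta_{e,v}$ is the value of $\av U$ at the end $(e,v)$ minus $u(v)$. Note that $\Pi\iota u=u$ and $D(\iota u)=0$.

\begin{lem}\label{lemProj}
Let $U\in H^1(\Omega_\eps)$ and $u=\Pi U$. For $q\in\{2,p+1\}$, we have
\begin{gather}
\norm{U_v-u(v)}_{H^1(J_v)}+|\delta_{e,v}|\leq C\sqrt{\eps D},\qquad\norm{U^\perp}_{L^q}^q\leq C\eps(\eps D)^{q/2},\label{eqBasic}\\
\norm{U-\iota u}_{H^1}^2\leq CD,\qquad\norm u_{H^1}+\norm U_{L^{p+1}}+\norm{U_v}_{H^1(J_v)}\leq C\norm U_{H^1}.\label{eqNorms}
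\end{gather}
If $\norm U_{H^1}\leq R$ and $\tau=\norm u_{H^1(K)}$, then
\begin{gather}
\Big|\int_{\mathrm{tubes}}\big(|U|^q-|\av U|^q\big)\Big|\leq C_R\,\eps^2D,\label{eqTube}\\
\big|\I_\eps(U)-\I(u)-(D,0,0)\big|\leq C_R\big(\tau\sqrt{\eps D}+\eps D+\eps\tau^2\big).\label{eqTriple}
\end{gather}
\end{lem}

\begin{proof}
The first bound in \eqref{eqBasic} follows from the Poincar\'e and trace inequalities on $J_v$. For the second one, cut the tubes into cells of length between $\eps$ and $2\eps$, and dilate each cell by $1/\eps$. The Poincar\'e inequality on the sections and the Sobolev inequality give
\[
\int_{\text{cell}}|U^\perp|^q\leq C\eps\Big(\eps\int_{\text{cell}}|\nabla U^\perp|^2\Big)^{q/2}.
\]
We sum over the cells, using $q\geq2$. The bounds \eqref{eqNorms} follow from \eqref{eqBasic} and from the one-dimensional Sobolev inequality for $\av U$.

To prove \eqref{eqTube}, expand $|\av U+U^\perp|^q$ around $\av U$. The linear term has zero mean on each section. The remainder is bounded by $C(|\av U|^{q-2}|U^\perp|^2+|U^\perp|^q)$, and $\norm{\av U}_{L^\infty}\leq CR$. We conclude by \eqref{eqBasic}.

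It remains to compare $\av U$ with $u$, and this involves only $K$. Replacing $\theta_e$ by $1$ costs $O(\eps(\tau^2+\eps D))$. So does removing the junctions from $M_\eps$ and $N_\eps$. Replacing $\av U$ by $u$ costs $O(\tau\sqrt{\eps D}+\eps D)$. So does replacing $U_v$ by $u(v)$ in the fracture term. This proves \eqref{eqTriple}.
\end{proof}

\begin{lem}\label{lemCoerc}
For (A), we have $Q_\eps(U)+\omega M_\eps(U)\geq C^{-1}\norm U_{H^1}^2$ for all $U$. For (E), if $M_\eps(U)\leq m$ and either $\eps\norm{\nabla U}_{L^2}\leq1$ or $p\leq1+4/d$, then
\begin{equation}\label{eqCoercE}
E_\eps(U)\geq\tfrac14\norm{\nabla U}_{L^2}^2-CM_\eps(U).
\end{equation}
\end{lem}

\begin{proof}
On $\G$, both statements follow from $\norm u_{L^\infty}^2\leq C\norm u_{L^2}\norm u_{H^1}$. Let $\eps>0$. For (A), take $\norm U_{H^1}=1$. By \eqref{eqTriple},
\[
Q_\eps(U)+\omega M_\eps(U)\geq C^{-1}\norm u_{H^1}^2+D-C\sqrt\eps,
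\]
while $1\leq C(\norm u_{H^1}^2+D)$ by \eqref{eqNorms}.

For (E), set $\mu=M_\eps(U)$, $X=\norm{\nabla U}_{L^2}^2$ and $B=\mu+\sqrt{\mu X}$. Then $\norm{\av U}_{L^\infty}^2\leq CB$ and $\norm{U_v}_{H^1(J_v)}^2\leq C(B+\eps X)$. Hence the fracture terms are bounded by $X/8+C\mu$. If $X\leq\eps^{-2}$, then $B+\eps X\leq C/\eps$. Using also $\eps B\leq C(\mu+\eps^2X)$ and \eqref{eqBasic}, we get
\[
N_\eps(U)\leq C\mu B^{\frac{p-1}2}+C\eps(B+\eps X)^{\frac{p+1}2}\leq C\mu B^{\frac{p-1}2}+C\eps^{\frac{5-p}2}X\leq\tfrac18X+C\mu,
\]
because $p<5$. If $X\geq\eps^{-2}$ and $p\leq1+4/d$, we use the Gagliardo--Nirenberg inequality $\int|f|^{p+1}\leq C\norm f_{L^2}^{p-1}\norm f_{H^1}^2$ on each dilated cell and on each $J_v$. Summing, we obtain
\[
N_\eps(U)\leq C\eps\,(m/\eps)^{\frac{p-1}2}(m/\eps+\eps X)\leq C\eps^{\frac{5-p}2}X.
\]
In both cases \eqref{eqCoercE} follows.
\end{proof}

Let $\cB_R$ be the set of functions with $\norm U_{H^1}\leq R$, and with $N_\eps(U)\geq1/R$ for (A), or $M_\eps(U)\geq1/R$ for (E). For fixed $R$ and small $\eps$, each $U\in\cB_R$ has an admissible multiple, so that $F_\eps(U)\geq c_\eps$. By Lemma \ref{lemCoerc} and \eqref{eqNorms}, there is $R_0$ independent of $\eps$ such that every admissible $U$ with $F_\eps(U)\leq c+1$ belongs to $\cB_{R_0}$.

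\begin{prop}\label{propKey}
Let $R>0$. For small $\eps$ and all $U\in\cB_R$,
\begin{equation}\label{eqKey}
F_\eps(U)\geq F(\Pi U)+C_R^{-1}D(U)-C_R\,\eps\norm{\Pi U}_{H^1(K)}^2.
\end{equation}
Moreover, $|c_\eps-c|\leq C\eps$ and $c_\eps\leq c_\infty$.
\end{prop}

\begin{proof}
By Lemmas \ref{lemProj} and \ref{lemCoerc}, the triples $\I_\eps(U)$ and $\I(\Pi U)$ lie in a fixed compact convex subset of the domain of $\Phi$. On this set, $\nabla\Phi$ is bounded and $\partial_Q\Phi$ is bounded below by a positive constant. Therefore \eqref{eqKey} follows from \eqref{eqTriple} and Young's inequality.

If $u$ is admissible on $\G$ and $F(u)\leq c+\eps$, then $c_\eps\leq F_\eps(\iota u)\leq c+C\eps$ by \eqref{eqTriple}. Applying \eqref{eqKey} to a minimizing sequence gives $c_\eps\geq c-C\eps$. Finally, $F_\eps(\iota u)=F(u)$ if $u$ is supported in the interior of a half-line. Taking truncated solitons on a half-line of weight $a_*$, we get $c_\eps\leq c_\infty$.
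\end{proof}

\section{Existence of minimizers}\label{secExist}

\subsection{Minimizing sequences}
In the next lemma $\eps\geq0$ is fixed. The point is that, for $\eps>0$, compactness can be lost only at the exact level $c_\infty$ of the graph.

\begin{lem}\label{lemCC}
Let $(U_n)$ be an admissible minimizing sequence for $c_\eps$, with $U_n\rightharpoonup U$ in $H^1$.
\begin{enumerate}
\item If $U\neq0$, then $U_n\to U$ in $H^1$ and $U$ is a ground state.
\item If $U=0$, then $c_\eps=c_\infty$. If moreover $\eps=0$, then along a subsequence $\I(U_n)\to\I_\infty$, and there is a half-line $e_*$ of weight $a_*$ such that $U_n\to0$ uniformly on $\G\setminus e_*$.
\end{enumerate}
In particular, a ground state exists if $c_\eps<c_\infty$.
\end{lem}

\begin{proof}
(1) By the Brezis--Lieb lemma \cite{BrLi83}, $\I_\eps(U_n)=\I_\eps(U)+\I_\eps(U_n-U)+o(1)$.

For (A), let $n_0=\lim N_\eps(U_n)>0$ and $t=N_\eps(U)/n_0\in(0,1]$. The inequality $F_\eps\geq c_\eps$ reads $Q_\eps+\omega M_\eps\geq n_0(N_\eps/n_0)^{2/(p+1)}$. Applying it to $U$ and to $U_n-U$ gives $1\geq t^{2/(p+1)}+(1-t)^{2/(p+1)}$. Hence $t=1$, and then $(Q_\eps+\omega M_\eps)(U_n-U)\to0$.

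For (E), we claim that $E_\eps(f)>\frac\mu mc_\eps$ whenever $\mu=M_\eps(f)\in(0,m)$ and $\eps\norm{\nabla f}_{L^2}\leq1$. If $\sqrt{m/\mu}\,f$ is admissible, this follows from $E_\eps(\sqrt{m/\mu}\,f)<\frac m\mu E_\eps(f)$. Otherwise $\norm{\nabla f}_{L^2}^2\geq\eps^{-2}\mu/m$, and it follows from \eqref{eqCoercE}. If $M_\eps(U)<m$, the claim applied to $U$ and to $U_n-U$ gives $c_\eps>c_\eps$. Thus $U_n\to U$ in $L^2$, and in $L^{p+1}$ by interpolation. The fracture terms converge by compactness. Since $E_\eps(U)\geq c_\eps$, the gradients converge as well.

(2) By Rellich's theorem, $\G$ is not compact. Consider first a function $u\neq0$ on $\G$ which vanishes on $K$. For each half-line $e$, let $t_e$ be the fraction of $N(u)$ for (A), or of $M(u)$ for (E), which is carried by $e$. Viewing each restriction of $u$ as a function on a line, we get
\begin{equation}\label{eqSplit}
F(u)^{\frac{p-1}{p+1}}\geq\sum_ec_\R(a_e)^{\frac{p-1}{p+1}}t_e^{\frac2{p+1}}\ \text{ for (A)},\qquad F(u)\geq\sum_ec_\R(a_e)\,t_e^{\frac{p+3}{5-p}}\ \text{ for (E)}.
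\end{equation}
On the simplex $\sum t_e=1$, the right-hand sides are minimal exactly when $t_e=1$ for a half-line of weight $a_*$. In particular, $F(u)\geq c_\infty$.

Let $\zeta=\min(1,(x-1)_+)$ on the infinite tubes, and $\zeta=0$ elsewhere. Since $U_n\rightharpoonup0$, multiplication by $\zeta$ changes $M_\eps$ and $N_\eps$ by $o(1)$, and increases $Q_\eps$ by at most $o(1)$. As $\Pi(\zeta U_n)$ vanishes on $K$, \eqref{eqKey} gives
\[
c_\eps+o(1)\geq F_\eps(\zeta U_n)\geq F(\Pi(\zeta U_n))\geq c_\infty,
\]
where $\Pi$ is the identity if $\eps=0$. Hence $c_\eps=c_\infty$.

Let $\eps=0$. By \eqref{eqSplit}, along a subsequence $t_{e_*}\to1$ for some half-line $e_*$ of weight $a_*$. The $H^1$ bound then implies that $U_n\to0$ uniformly outside $e_*$. Let $f_n$ be the restriction of $\zeta U_n$ to $e_*$. We have $N(f_n)=N(U_n)+o(1)$, $Q(f_n)\leq Q(U_n)+o(1)$ and $M(f_n)\leq M(U_n)$, and for (E) also $M(f_n)\to m$. Since $F(f_n)\geq c_\infty$, it follows that $\I(f_n)-\I(U_n)\to0$. Up to factors tending to $1$, $(f_n)$ is therefore a minimizing sequence on the line, and $\I(f_n)\to\I_\infty$.
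\end{proof}

\subsection{The binding case}

\begin{lem}\label{lemAlt}
Let $\eps\to0$ along a sequence, let $U_\eps$ be admissible with $F_\eps(U_\eps)\to c$, and let $u_\eps=\Pi U_\eps$. Then $D(U_\eps)\to0$ and $\I_\eps(U_\eps)-\I(u_\eps)\to0$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item The functions $u_\eps$ converge in $H^1(\G)$ to a ground state.
\item We have $c=c_\infty$, $u_\eps\rightharpoonup0$ and $\I(u_\eps)\to\I_\infty$, and $u_\eps\to0$ uniformly outside a half-line $e_*$ of weight $a_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F(u_\eps)\geq c$, \eqref{eqKey} gives $D(U_\eps)\to0$ and $F(u_\eps)\to c$. By \eqref{eqTriple}, $\I_\eps(U_\eps)-\I(u_\eps)\to0$. Hence $u_\eps$ becomes admissible after multiplication by a factor tending to $1$. We apply Lemma \ref{lemCC} on $\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}, part (1)]
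The estimate on $c_\eps$ is in Proposition \ref{propKey}. If $c<c_\infty$, then $c_\eps<c_\infty$ for small $\eps$, and Lemma \ref{lemCC} provides a ground state. Only the first case of Lemma \ref{lemAlt} can occur, and $\norm{U_\eps-\iota u_\eps}_{H^1}\to0$ by \eqref{eqNorms}.
\end{proof}

The argument of Cazenave and Lions \cite{CaLi82} now gives stability with constants independent of the thickness.

\begin{cor}\label{corStab}
Consider problem (E) on a binding graph. For each $r>0$ there exist $\delta,\eps_0>0$ with the following property. Let $\eps<\eps_0$, and let $\Psi\in C([0,T),H^1(\Omega_\eps))$ be a solution of $i\partial_t\Psi=E_\eps'(\Psi)$ which conserves mass and energy. If $\dist_{H^1}(\Psi(0),\cO_\eps)<\delta$, then $\dist_{H^1}(\Psi(t),\cO_\eps)<r$ for all $t<T$.
\end{cor}

\begin{proof}
Otherwise, there are $\eps_n\to0$ and solutions $\Psi_n$ whose distance to $\cO_{\eps_n}$ tends to $0$ at time $0$ and equals $r$ at some time $t_n$. The functions $\Psi_n(t_n)$ are bounded in $H^1$. By Lemma \ref{lemProj}, their mass tends to $m$ and their energy to $c$. After normalization of the mass, Lemma \ref{lemAlt} shows that their distance to $\cO_{\eps_n}$ tends to $0$, a contradiction.
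\end{proof}

\section{The shrinkage limit}\label{secShrink}

\subsection{Run-away ground states}
We first compute the energy of a distant soliton on the graph. Let $e_*$ be a half-line of weight $a_*$ with origin $v_*$. Let $\G'$ be obtained from $\G$ by removing $e_*$ and keeping all the vertices. For a real function $z\in H^1(\G')$ with $z(v_*)>0$, set
\[
q(z)=\int_{\G'}(z'^2+\omega_\infty z^2)+\sum_v\gamma_vz(v)^2-a_*\sqrt{\omega_\infty}\,z(v_*)^2.
\]

\begin{lem}\label{lemFar}
Let $\tau=\phi(L)/z(v_*)$, and let $u_L$ be equal to $\phi(\cdot-L)$ on $e_*$ and to $\tau z$ on $\G'$. As $L\to\infty$,
\[
\I(u_L)=\I_\infty+O(\tau^2),\qquad F(u_L)=c_\infty+\tfrac12\tau^2q(z)+o(\tau^2).
\]
If $z$ is the restriction of a transparent state $w$ which grows on $e_*$, then $q(z)=0$ and $u_L/\tau\to w$ in $H^1(K)$.
\end{lem}

\begin{proof}
We have $\phi'/\phi\to-\sqrt{\omega_\infty}$ at $+\infty$. Hence
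\[
\int_L^\infty(\phi'^2+\omega_\infty\phi^2)dx=(\sqrt{\omega_\infty}+o(1))\phi(L)^2,
\]
and the contributions of this tail and of $\tau z$ to $N$ are $O(\tau^{p+1})$. The expansions follow from \eqref{eqGradPhi}. For a transparent state, $q(z)=0$ by integration by parts and \eqref{eqVertex}. Moreover, $\phi(x-L)/\phi(L)\to e^{\sqrt{\omega_\infty}x}$ in $C^1([0,1])$.
\end{proof}

Conversely, ground states of the network can run away only along a transparent state.

\begin{prop}\label{propProfile}
Let $\eps\to0$ along a sequence, let $U_\eps\geq0$ be ground states on $\Omega_\eps$, and let $u_\eps=\Pi U_\eps$. Along a subsequence, there exist $w$ and $\tau_\eps>0$ such that
\begin{equation}\label{eqProfile}
u_\eps/\tau_\eps\to w\ \text{ in }H^1(K),\qquad D(U_\eps)\leq C\eps\tau_\eps^2,
\end{equation}
and one of the following holds:
\begin{equation}\label{eqCases}
\begin{cases}
w\in\cM,\quad\tau_\eps=1,\quad u_\eps\to w\text{ in }H^1(\G);\\
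w\in\cT,\quad\tau_\eps\to0,\quad\I(u_\eps)\to\I_\infty.
\end{cases}
\end{equation}
The second case occurs only if $c=c_\infty$.
\end{prop}

\begin{proof}
In the first case of Lemma \ref{lemAlt}, the limit belongs to $\cM$, and $D\leq C\eps$ by Proposition \ref{propKey}. Assume that the second case holds. We drop the index $\eps$ from the functions and set $\tau=\norm u_{H^1(K)}$. The frequency $\omega_\eps$ of $U$ tends to $\omega_\infty$. Since $F_\eps(U)\leq c_\infty=c\leq F(u)$, inequality \eqref{eqKey} gives
\begin{equation}\label{eqDsmall}
D\leq C\eps\tau^2.
\end{equation}

\textit{Step 1: the limit on $K$.} Testing the equation of $U$ with $\iota\varphi$, for $\varphi\in H^1(\G)$ real, we get
\begin{multline}\label{eqAveraged}
\sum_ea_e\int_e\Big(\theta_e^{-1}\av U'\varphi'+\theta_e\big(\omega_\eps\av U-\av{U^p}\big)\varphi\Big)dx\\
+\sum_v\varphi(v)\Big(\int U_v\,d\sigma_v+\eps\int_{J_v}(\omega_\eps U_v-U_v^p)\,dz\Big)=0.
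\end{multline}
If $\tau=0$, then $D=0$ and $U=\iota u$. In this case $u$ solves \eqref{eqODE} on each half-line and vanishes on $K$, so that $U=0$, which is absurd. Thus $\tau>0$.

By \eqref{eqBasic} and \eqref{eqDsmall}, we have $|\delta_{e,v}|\leq C\eps\tau$ and $\norm{\av{U^p}}_{L^1(K)}\leq C\tau^p$. By \eqref{eqAveraged}, $\av U/\tau$ is bounded in $W^{2,1}(e\cap K)$ for each edge, hence relatively compact in $H^1(e\cap K)$. Along a subsequence, $u/\tau\to w$ in $H^1(K)$, with $w\geq0$ and $\norm w_{H^1(K)}=1$. As $u\rightharpoonup0$, this forces $\tau\to0$.

We divide \eqref{eqAveraged} by $\tau$, with $\varphi$ supported in $K$, and pass to the limit. We find that $w''=\omega_\infty w$ and that \eqref{eqVertex} holds. On each half-line, we extend $w$ by its expression $A_ee^{\sqrt{\omega_\infty}x}+B_ee^{-\sqrt{\omega_\infty}x}$.

\textit{Step 2: $A_eB_e=0$.} Stretch the part $\{0<x<1\}$ of the tube of $e$ by a factor $1+t$, and translate the rest of this tube accordingly. The value of $F_\eps$ on the resulting function is smooth in $t$ and minimal at $t=0$. By \eqref{eqGradPhi},
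\[
\int_{\{0<x<1\}}\Big(-\frac12|\partial_xU|^2+\frac12|\nabla_yU|^2+G_{\omega_\eps}(U)\Big)=0,
\]
where $y$ is the transverse variable. Dividing by $\tau^2$ and using \eqref{eqTube} and \eqref{eqDsmall}, we obtain
\[
0=\int_0^1(\omega_\infty w^2-w'^2)dx=4\omega_\infty A_eB_e.
\]
In particular $w\geq0$ on the whole graph, and therefore $w>0$.

\textit{Step 3: $w$ decays on each half-line $e\neq e_*$.} In \eqref{eqAveraged}, take $\varphi=\min(x,1)\av U$ on $e$ and $\varphi=0$ elsewhere. We have
\[
\av{U^p}\av U\leq C\av U^{p+1}+C\av{|U^\perp|^{p+1}}.
\]
Since $\av U\to0$ uniformly on $e$, the first term on the right is eventually smaller than $\omega_\eps\av U^2$. It follows that
\[
\int_0^1\av U\av U'dx\leq C\norm{U^\perp}_{L^{p+1}}^{p+1}=o(\tau^2).
\]
Hence $w(1)\leq w(0)$ on $e$, and $A_e=0$ by Step 2.

\textit{Step 4: $w$ grows on $e_*$.} Otherwise $w\in H^1(\G)$ and $Q(w)+\omega_\infty M(w)=0$. For (A), this contradicts the assumption on $\omega=\omega_\infty$. For (E), the multiple of $w$ with mass $m$ shows that $c<-\omega_\infty m/2$. But $c+\omega_\infty m/2$ is the action of the soliton, which is positive. Thus $w\in\cT$.
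\end{proof}

\subsection{The contribution of the junctions}
We write $\cJ(w)=\cJ_0(w)-\frac12\sum_v\norm{\Lambda_v^w}^2$, which defines $\cJ_0$.

\begin{lem}\label{lemExpand}
Let $U_\eps\in\cB_R$ be real functions such that $U_\eps$ and $u_\eps=\Pi U_\eps$ satisfy \eqref{eqProfile} and \eqref{eqCases}. Then
\[
F_\eps(U_\eps)-F(u_\eps)=\frac12D(U_\eps)+\tau_\eps\sum_v\Lambda_v^w\big((U_\eps)_v\big)+\eps\tau_\eps^2\cJ_0(w)+o(\eps\tau_\eps^2).
\]
\end{lem}

\begin{proof}
We drop the index $\eps$. Let $\omega$ be the frequency of $w$, with $\omega=\omega_\infty$ if $w\in\cT$. By \eqref{eqTriple}, $\I_\eps(U)-\I(u)=O(\eps\tau^2)$. Both triples tend to $\I(w)$ or to $\I_\infty$. By \eqref{eqGradPhi}, it suffices to prove the expansion for $S_{\omega,\eps}(U)-S_\omega(u)$.

By \eqref{eqTube}, up to $O(\eps^2D)$, the quantity $S_{\omega,\eps}(U)-\frac12D$ equals
\[
\sum_ea_e\int_e\Big(\frac{\av U'^2}{2\theta_e}+\theta_eG_\omega(\av U)\Big)dx+\sum_v\Big(\frac12\int U_v^2d\sigma_v+\eps\int_{J_v}G_\omega(U_v)dz\Big).
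\]
Recall that $\delta_{e,v}$ and $\norm{U_v-u(v)}_{H^1(J_v)}$ are $O(\eps\tau)$. The identities below hold up to $o(\eps\tau^2)$. Expanding $\theta_e$ gives the term $-\eps\tau^2a_eb_eH_e(w)$, and the last integral gives $\eps\tau^2|J_v|W(w(v))$. Together, these terms form $\eps\tau^2\cJ_0(w)$. Since $w''=W'(w)$, replacing $u$ by $\av U$ near the end $(e,v)$ adds
\[
a_e\delta_{e,v}\tau\int_e\big(w'\eta_{e,v}'+W'(w)\eta_{e,v}\big)dx=-\tau\,\partial_ew(v)\int_{\Sigma_{e,v}}(U_v-u(v)).
\]
Finally,
\[
\frac12\int U_v^2d\sigma_v-\frac{\gamma_v}2u(v)^2=\tau w(v)\int(U_v-u(v))\,d\sigma_v.
\]
At each vertex, the last two contributions add up to $\tau\Lambda_v^w(U_v-u(v))=\tau\Lambda_v^w(U_v)$.
\end{proof}

We will use the formula
\begin{equation}\label{eqDual}
-\frac12\norm\Lambda^2=\inf_\chi\Big\{\frac12\int_{J_v^\infty}|\nabla\chi|^2dz+\Lambda(\chi)\Big\}.
\end{equation}
Call $\chi$ a \emph{corrector} if it has zero mean on $J_v$ and if, on each tube, $\av\chi$ is constant and $\chi^\perp$ has bounded support. The infimum in \eqref{eqDual} can be restricted to correctors. Indeed, replacing $\av\chi$ by its value on the face does not change $\Lambda(\chi)$ and does not increase the Dirichlet integral. Moreover, $\chi^\perp\in H^1$ by the Poincar\'e inequality on the sections, so it can be truncated.

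\begin{lem}\label{lemLower}
Along a subsequence, the ground states of Proposition \ref{propProfile} satisfy
\[
c_\eps\geq c+\eps\tau_\eps^2\big(\cJ(w)+o(1)\big).
\]
\end{lem}

\begin{proof}
Define $\chi_{v,\eps}$ as $(U_v-u(v))/(\eps\tau)$ on $J_v$, and as $(\delta_{e,v}+U^\perp(\eps\,\cdot))/(\eps\tau)$ on the adjacent halves of the dilated tubes. The traces agree on the faces, the domains exhaust $J_v^\infty$, and
\[
\sum_v\int|\nabla\chi_{v,\eps}|^2dz\leq\frac D{\eps\tau^2}\leq C,\qquad\Lambda_v^w(U_v)=\eps\tau\Lambda_v^w(\chi_{v,\eps}).
\]
As $\chi_{v,\eps}$ has zero mean on $J_v$, a subsequence converges weakly in $H^1$ of every bounded part of $J_v^\infty$. We conclude by Lemma \ref{lemExpand}, weak lower semicontinuity, \eqref{eqDual} and $F(u)\geq c$.
\end{proof}

\begin{lem}\label{lemUpper}
Let $w\in\cM$, or let $w\in\cT$ and $c=c_\infty$. There exist $\tau_\eps>0$, with $\tau_\eps=1$ if $w\in\cM$, such that
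\[
c_\eps\leq c+\eps\tau_\eps^2\big(\cJ(w)+o(1)\big).
\]
\end{lem}

\begin{proof}
If $w\in\cM$, let $u=w$ and $\tau=1$. If $w\in\cT$, let $u=u_L$ and $\tau$ be as in Lemma \ref{lemFar}, with $L\geq1/\eps$ so large that $F(u)\leq c+\eps^2\tau^2$. Given correctors $\chi_v$, define $U$ by $U_v=u(v)+\eps\tau\chi_v$ and, on the tube of $e$,
\[
U=u+\eps\tau\sum_{v\sim e}\Big(\av{\chi_v}\,\eta_{e,v}+\chi_v^\perp(\cdot/\eps)\Big).
\]
For small $\eps$, we have $U\in H^1(\Omega_\eps)$, $\Pi U=u$ and $D(U)=\eps\tau^2\sum_v\int|\nabla\chi_v|^2dz$. By Lemma \ref{lemExpand},
\[
\limsup_{\eps\to0}\frac{c_\eps-c}{\eps\tau^2}\leq\cJ_0(w)+\sum_v\Big(\frac12\int_{J_v^\infty}|\nabla\chi_v|^2dz+\Lambda_v^w(\chi_v)\Big).
\]
It remains to take the infimum over the correctors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFirst}]
If $\G$ is binding, ground states exist and only the first case of \eqref{eqCases} occurs. Part (1) then follows from Lemmas \ref{lemLower} and \ref{lemUpper}.

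Let $c=c_\infty$. If $\cJ(w)<0$ for some $w\in\cM\cup\cT$, then $c_\eps<c_\infty$ by Lemma \ref{lemUpper}, and a ground state exists by Lemma \ref{lemCC}. Conversely, assume that ground states exist along a sequence $\eps\to0$. Since $c_\eps\leq c_\infty=c$, Proposition \ref{propProfile} and Lemma \ref{lemLower} provide $w\in\cM\cup\cT$ with $\cJ(w)\leq0$.
\end{proof}

Consider a junction $J$ with two faces $\Sigma_\pm$ of equal measure and no fracture. We denote by $\cR$ the squared norm of the form $\chi\mapsto\int_{\Sigma_+}\chi-\int_{\Sigma_-}\chi$. If $H_e(w)=0$ on the two adjacent edges, the contribution of this junction to \eqref{eqJ} is
\begin{equation}\label{eqDegTwo}
\tfrac12\big(|J|-\cR\big)\,w'(v)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmMain}, parts (2) and (3)]
Part (2) is the case $\cM\cup\cT=\emptyset$ of Theorem \ref{thmFirst}. Let $\G$ be critical. Fix any thickening and any half-line $e$. We claim that, for all $w\in\cM\cup\cT$,
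\begin{equation}\label{eqControl}
|\cJ(w)|\leq C\norm w_{H^1(K)}^2\leq C'\big(w_e'(1/3)^2+w_e'(2/3)^2\big),
\end{equation}
where $w_e$ is the restriction of $w$ to $e$.

The set $\cM$ is bounded in $H^1$, and its frequencies lie in a compact subset of $(0,\infty)$. For (E), this follows from $\omega m=N-Q\geq-2c_\infty>0$. Hence $z=w/\norm w_{H^1(K)}$ solves $-z''+\omega z=\beta z^p$, with $(\omega,\beta)$ in a compact subset of $(0,\infty)\times[0,\infty)$. These functions form a relatively compact set in $C^1$ of each edge of $K$, which gives the first inequality. Any limit point $z$ is non-negative and non-zero and satisfies \eqref{eqVertex}, so it is positive on $(0,1)\subset e$. There it satisfies $z'^2=\omega z^2-\frac{2\beta}{p+1}z^{p+1}$, so that $z''<0$ at every critical point. Thus $z'$ vanishes at most once on $(0,1)$. The second inequality follows by compactness.

Insert vertices at the points $1/3$ and $2/3$ of $e$, and equip both with the same junction $J$ without fracture. By \eqref{eqDegTwo} and \eqref{eqControl}, the new functional $\cJ$ has the sign of $|J|-\cR$ on the whole of $\cM\cup\cT$ as soon as $\big||J|-\cR\big|>2C'$. By Theorem \ref{thmFirst}, it remains to see that $|J|-\cR$ can be arbitrarily large with either sign.

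If $B\subset\R^{d-1}$ is a large ball and $J=\big((-2,2)\times\Sigma_e\big)\cup\big((-1,1)\times B\big)$, then $|J|\geq2|B|$, while $\cR\leq4a_e$ by the Cauchy--Schwarz inequality. If $B\Subset\Sigma_e$ is a small ball and $J=\big(\{1<|z_1|<2\}\times\Sigma_e\big)\cup\big([-1,1]\times B\big)$, then $|J|\leq4a_e$, while the test function $\max(-1,\min(z_1,1))$ gives $\cR\geq2a_e^2/|B|$.
\end{proof}

\begin{remark}
Transparent states cannot be omitted from the classification. Consider (A) on the half-line with $a_e=1$ and $\gamma_v=\sqrt\omega$. There is no ground state, since positive $H^1$ solutions of \eqref{eqODE} satisfy $|u'|<\sqrt\omega\,u$. However, $e^{\sqrt\omega x}$ is transparent. Hence some arbitrarily thin tubes have ground states although their limit has none.
\end{remark}

\section{Critical graphs}\label{secCrit}

\begin{lem}\label{lemCount}
Assume that $\G$ is not compact and that all $\gamma_v=0$. Let $A$ be the sum of the weights of the half-lines, and let $w\in\cM\cup\cT$ satisfy $H_e(w)=0$ on all edges. For $t>0$ different from the values of $w$ at the vertices, let $\nu(t)$ be the number of solutions of $w(x)=t$, counted with the weights $a_e$.
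\begin{enumerate}
\item If $w\in\cM$ has frequency $\omega$, then $\nu=A$ on $(0,\phi_\omega(0))$ and $F(w)=c_\R(A/2)$.
\item If $w\in\cT$, then $A=2a_*$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|w'|=\sqrt{2W(w)}$ everywhere. At a vertex where $W(w(v))>0$, condition \eqref{eqVertex} says that the ascending edges and the descending edges have the same total weight. Hence $\nu$ is constant on $\{t>0:W(t)>0\}$.

If $w\in\cM$, this set is $(0,\phi_\omega(0))$, and $\nu(t)=A$ for small $t$. By the coarea formula, $\I(w)$ is the triple of $\phi_\omega$ on the line with weight $A/2$. This proves (1). If $w\in\cT$, then $\nu(t)=a_*$ for large $t$ and $\nu(t)=A-a_*$ for small $t$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGeneric}]
Compact graphs are binding, so we assume that $\G$ is not compact.

(1) Let $\G$ be critical and $w\in\cM\cup\cT$. Since $w(v)>0$, decreasing $\gamma_v$ strictly decreases $F(w)$ if $w\in\cM$, and $q(w)$ if $w\in\cT$. In both cases the graph becomes binding, in the second one by Lemma \ref{lemFar}. Hence two different values of $\gamma_v$ cannot both be critical.

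(2) Let $\G$ be a Kirchhoff graph with at least two half-lines, and let $w\in\cT$ grow on $e_*$. There is a simple path $\Gamma\subset\G'$ from $v_*$ to infinity, and
\[
\int_\Gamma(w'^2+\omega_\infty w^2)\geq2\sqrt{\omega_\infty}\int_\Gamma|ww'|\geq\sqrt{\omega_\infty}\,w(v_*)^2.
\]
As $q(w)=0$ and $w>0$, we get $\G'=\Gamma$. So $\G$ is a line, and it has a ground state.

(3) Let $\mathcal Z$ be the set of vectors $\ell$ of lengths of the bounded edges for which $c=c_\infty$. Transporting functions by stretching the edges shows that $c$ is an infimum of continuous functions of $\ell$. Since $c\leq c_\infty$, the set $\mathcal Z$ is closed.

Let $\ell$ be critical and $w\in\cM\cup\cT$. Stretch $w$ to the graph with lengths $\ell+h$. Then $F(w)$, if $w\in\cM$, or $\frac12q(w)$, if $w\in\cT$, changes by
\[
\sum_eH_e(w)h_e+o(|h|).
\]
Whenever this change is negative, $\ell+h\notin\mathcal Z$. Therefore, if some $H_e(w)\neq0$, the upper density of $\mathcal Z$ at $\ell$ is at most $1/2$. By the Lebesgue density theorem, such points $\ell$ form a null set.

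Assume now that all $H_e(w)$ vanish. By Lemma \ref{lemCount} and the strict monotonicity of $c_\R$, we have $A=2$. If $w\in\cT$, then $\G$ is a line by the proof of (2). If $w\in\cM$, then $\nu=2$. Thus $\G$ is the union of two paths, coming from infinity, along which $w$ increases from $0$ to $\phi_\omega(0)$ with derivative $\sqrt{2W(w)}$. They can meet only at vertices of degree four and at their top ends.

If there is no vertex of degree four, then $\G$ is a line, since it is connected. Otherwise, follow the two paths upwards from the lowest such vertex until they meet again or end. The two arcs obtained in this way have the same length. If they meet at the top, then $\G$ is a line with one loop. In the remaining cases both arcs end at vertices, so two disjoint non-empty sets of bounded edges have the same total length. This confines $\ell$ to finitely many hyperplanes.
\end{proof}

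\section{Domains with cylindrical ends}\label{secEnds}

The domains $\Omega_\eps=\eps\Omega$ form a thickening of the star graph with weights $a_1,\dots,a_n$ and zero coupling. The change of function $U=\eps^{-2/(p-1)}\Psi(\cdot/\eps)$ turns the problem on $\Omega$ with frequency $\eps^2$, or with mass $\eps^{(5-p)/(p-1)}$, into the problem on $\Omega_\eps$ with $\omega=1$, or with $m=1$.

\begin{proof}[Proof of Theorem \ref{thmEnds}, parts (1) and (2)]
If $n=1$, half a soliton gives $c\leq c_\R(a_1/2)<c_\infty$, so the graph is binding. In the situation of (2), we have $A>2a_*$. All edges are half-lines, so Lemma \ref{lemCount} applies to every $w\in\cM\cup\cT$. It shows that $\cT=\emptyset$, and also that $\cM=\emptyset$, because $c_\R(A/2)>c_\infty$. The graph is thus repelling. We conclude by Theorem \ref{thmMain}.
\end{proof}

From now on $n=2$ and $a_1=a_2=1$. The graph is the line, which is critical. By \eqref{eqDegTwo}, $\cJ$ vanishes on the soliton centered at the vertex $v$, so we need a finer expansion. We replace the junction by a segment of the same volume. Set $\lambda=\eps V/2$ and $I=(-\lambda,\lambda)$, and place the tube attached to $\Sigma_\pm$ over $\{\pm x>\lambda\}$. Let $\eta_\pm$ be the corresponding translates of the functions $\eta_{e,v}$.

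\begin{lem}\label{lemThird}
Let $U\in\cB_R$ be real, let $u\in H^1(\R)$ be real and let $\kappa,\xi\in\R$, all depending on $\eps$. Assume that $\kappa$ is bounded, that $D=D(U)\to0$ and that $\rho=\eps(1+|\xi|)\to0$. Set $Z=D+\eps\rho^2$ and $g(x)=\kappa(x-\eps\xi)$. Assume the following.
\begin{enumerate}
\item The mean of $u$ on $I$ equals the mean of $U_v$ on $J$, and $u'=g+o(\rho)$ uniformly on $I$.
\item There are numbers $\delta_\pm$ such that $\av U=u+\delta_\pm\eta_\pm$ for $\pm x>\lambda$.
\item One of $U$ and $u$ is admissible, with frequency $\omega$, and
\[
B_\pm:=\int_{\pm x>\lambda}\big(\av U'\eta_\pm'+G_\omega'(\av U)\eta_\pm\big)dx=\mp g(\pm\lambda)+o\big(\sqrt{Z/\eps}\big).
\]
\end{enumerate}
Then
\[
F_\eps(U)-F(u)=\frac12D+\eps\kappa\Lambda_\xi(U_v)+\frac12\eps^3\kappa^2\Big(\frac{V^3}{12}+V\xi^2\Big)+o(Z).
\]
\end{lem}

\begin{proof}
Let $s$ be the common mean in (1). We have $u-s=O(\eps\rho)$ on $I$, so $|\delta_\pm|\leq C\sqrt{\eps Z}$ by \eqref{eqBasic}. Expanding around $s$, we see that $\eps\int_J|U_v|^qdz$ and $\int_I|u|^qdx$ are both equal to $\eps V|s|^q+O(\eps^2Z)$ for $q\in\{2,p+1\}$. Together with \eqref{eqTube}, this gives $\I_\eps(U)-\I(u)=O(\sqrt{\eps Z}+Z)$ and
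\[
S_{\omega,\eps}(U)-S_\omega(u)=\frac12D-\frac12\int_Iu'^2dx+\delta_+B_++\delta_-B_-+O(\eps Z).
\]
By Taylor's formula for $\Phi$ at the admissible triple, the left-hand side differs from $F_\eps(U)-F(u)$ by $O(\eps Z+Z^2)=o(Z)$.

Now write $\delta_\pm=(\av U(\pm\lambda)-s)-(u(\pm\lambda)-s)$, and note that $\pm g(\pm\lambda)=\eps\kappa(V/2\mp\xi)$. By (3),
\[
\delta_+B_++\delta_-B_-=\eps\kappa\Lambda_\xi(U_v)+\big[g\,(u-s)\big]_{-\lambda}^\lambda+o(Z).
\]
Since $g'$ is constant and $u-s$ has zero mean on $I$, the bracket equals $\int_Igu'dx$. Both this integral and $\int_Iu'^2dx$ are equal, up to $o(Z)$, to $\int_Ig^2dx=\eps^3\kappa^2(V^3/12+V\xi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEnds}, part (3)]
Assume that $P(\xi)<0$ for some $\xi$. Let $u=\phi(\cdot-\eps\xi)$ and $\kappa=\phi''(0)\neq0$, and let $s$ be the mean of $u$ on $I$. Given a corrector $\chi$, set $U_v=s+\eps^2\kappa\chi$. On the tubes, set $U=u+\delta_\pm\eta_\pm+\eps^2\kappa\chi^\perp(\cdot/\eps)$, where $\delta_\pm=O(\eps^2)$ are chosen so that the traces agree. Then $Z$ is of order $\eps^3$, and $B_\pm=\mp u'(\pm\lambda)+O(\eps^2)$. Lemma \ref{lemThird} applies and gives
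\[
\frac{F_\eps(U)-c_\infty}{\eps^3\kappa^2}\to\frac12\int_\Omega|\nabla\chi|^2dz+\Lambda_\xi(\chi)+\frac12\Big(\frac{V^3}{12}+V\xi^2\Big).
\]
By \eqref{eqDual}, the infimum of the right-hand side over the correctors is $P(\xi)/2<0$. Hence $c_\eps<c_\infty$ for small $\eps$, and a ground state exists.

Assume now that $P$ is positive and of degree two. Then $P(\xi)\geq C^{-1}(1+|\xi|)^2$, and the leading coefficient $V-\cR$ is positive. Suppose that ground states $U\geq0$ exist along a sequence $\eps\to0$, and let $w$ be given by Proposition \ref{propProfile}. Lemma \ref{lemLower} gives $\cJ(w)\leq0$, so $w'(v)=0$ by \eqref{eqDegTwo}. Therefore $w=\phi$. In particular, $D\to0$, $U_v\to\phi(0)$ in $H^1(J)$, and the frequency $\omega$ of $U$ tends to $\omega_\infty$.

By \eqref{eqAveraged}, $\av U$ is $C^1$ up to $\pm\lambda$, and
\[
\av U'(\lambda)-\av U'(-\lambda)=\eps V\kappa,\qquad\text{where }\kappa:=\frac1V\int_JG_\omega'(U_v)dz\to\phi''(0)\neq0.
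\]
We can thus choose $\xi$ such that $g(\pm\lambda)=\av U'(\pm\lambda)$. The equation of $\av U$ and \eqref{eqBasic} give
\[
B_\pm=\mp g(\pm\lambda)+\int_{\pm x>\lambda}\big(\av{U^p}-\av U^p\big)\eta_\pm dx=\mp g(\pm\lambda)+O(\sqrt{\eps D}).
\]
Since $B_\pm\to\mp\phi'(0)=0$, we get $\rho\to0$. Define $u$ on $I$ by $u'=g$ and by the condition on its mean in Lemma \ref{lemThird}. Outside $I$, set $u=\av U-\delta_\pm\eta_\pm$, with $\delta_\pm$ chosen so that $u$ is continuous.

The function equal to $U_v$ on $J$ and to $\av U(\pm\lambda)+U^\perp(\eps\,\cdot)$ on the tubes of $\Omega$ has Dirichlet integral $\eps D$. Hence $|\Lambda_\xi(U_v)|\leq\norm{\Lambda_\xi}\sqrt{\eps D}$. Since $F_\eps(U)\leq c_\infty\leq F(u)$, Lemma \ref{lemThird} yields
\[
0\geq\frac12\Big(\sqrt D-\eps^{3/2}|\kappa|\norm{\Lambda_\xi}\Big)^2+\frac12\eps^3\kappa^2P(\xi)+o(Z).
\]
As $\norm{\Lambda_\xi}\leq C(1+|\xi|)$, the right-hand side is at least $C^{-1}Z>0$ for small $\eps$. This contradiction completes the proof.
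\end{proof}

\begin{remark}\label{remExamples}
For the L-shaped strip, $J=(0,1)^2$ and the faces are $\{z_1=1\}$ and $\{z_2=1\}$. The function $\chi=\max(z_1,z_2)$, extended by $1$ to the tubes, has Dirichlet integral $1$ and satisfies $\Lambda_0(\chi)=-1/3$. Thus $P(0)\leq\frac1{12}-\frac19<0$.

For a strip of width $1$ crossing the square $J=(0,T)^2$, the scaled trace and Poincar\'e inequalities give $\norm{\Lambda_\xi}^2\leq CT(T^4+\xi^2)$. Since $V=T^2$, the polynomial $P$ is positive and of degree two when $T$ is large.
\end{remark}

\end{document}
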